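\documentclass[12pt]{amsart}
\usepackage{amssymb,amsbsy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\m}{{\boldsymbol m}}
\newcommand{\Mp}{{\mathfrak M}_p}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ps}{{p_\#}}
\newcommand{\z}{\zeta}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Toeplitz--Schur multipliers]
{An Elementary Approach to Toeplitz--Schur Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov and Peller proved that for $0<p<1$ the Toeplitz--Schur
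multipliers of $\bS_p$ correspond isometrically to the discrete measures on
the unit circle with $p$-summable masses. We give a short proof of this
theorem. The multiplier is tested only on square matrices of ones, and the
tools are Fej\'er means and dominated convergence. Neither Oberlin's theorem
nor any other fact about $L^p$, $p<1$, is needed. We also give an elementary
proof of their description of the Hankel--Schur multipliers of $\bS_p$ with
lacunary symbols.
\end{abstract}

\maketitle

\section{\bf Introduction}

For two matrices $A=\{a_{jk}\}$ and $B=\{b_{jk}\}$ of the same size, we write
$A\star B=\{a_{jk}b_{jk}\}$ for their {\it Schur product}. Let $\bS_p$ be the
Schatten--von Neumann class on $\ell^2$, its elements being regarded as
matrices indexed by $j,k\ge0$. If the map $B\mapsto A\star B$ takes $\bS_p$
into itself, $A$ is called a {\it Schur multiplier} of $\bS_p$, and we write
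$A\in\Mp$. In this case the quantity
$$
\|A\|_{\Mp}\df\sup_{\|B\|_{\bS_p}\le1}\|A\star B\|_{\bS_p}
$$
is finite by the closed graph theorem.

For $p=1$ it is classical that a Toeplitz matrix $\{t_{j-k}\}_{j,k\ge0}$ is a
Schur multiplier precisely when the $t_j$ are the Fourier coefficients of a
complex measure $\mu$ on the unit circle $\T$. Aleksandrov and Peller
[AP, Theorem 5.1] found that for $0<p<1$ the admissible measures are exactly
the discrete ones with $p$-summable masses, and that the multiplier
quasi-norm equals the $\ell^p$ quasi-norm of the masses. Our purpose is to
give a simple proof of this theorem, including the equality of quasi-norms.

Let us recall how it was proved earlier. The argument of [AP] starts with the
description of Hankel operators of class $\bS_p$ in terms of Besov spaces.
This leads to $L^p$ estimates for smooth means of $\mu$, and an atomic
decomposition then shows that convolution with $\mu$ is bounded on $L^p(\T)$.
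The conclusion follows from Oberlin's description [O] of the translation
invariant operators on $L^p$, $p<1$; the equality of quasi-norms takes a
separate argument. Neuwirth and Ricard [NR, \S 5] found a shorter proof. They
pass from Schur multipliers of $\bS_p$ to Fourier multipliers of $L^p$ by
means of Szeg\H{o}'s limit theorem, and then they too apply Oberlin's theorem.
The description was extended to locally compact abelian groups by Aleksandrov
[A]; we know that paper only from its abstract and make no comparison with
its method.

In the proof below there is no passage to $L^p$, and the theorems of
Szeg\H{o} and Oberlin both disappear. We look only at the matrices
$\frac1n\{t_{j-k}\}_{0\le j,k<n}$, which are bounded in $\bS_p$. Suitable
compressions of them converge to diagonal matrices formed by the masses of
$\mu$. This gives the sharp bound for the masses. The continuous part of $\mu$
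contributes matrices that are bounded in $\bS_p$ and tend to zero in $\bS_2$.
Hence they tend to zero in $\bS_1$, and this forces the continuous part to
vanish.

The individual devices are not new. Lemma \ref{fejer} is a matrix form of the
classical Fej\'er mean criterion for Fourier--Stieltjes series (see
[K, Ch.~I]), and \eqref{wiener} is Wiener's theorem [W] on continuous measures,
with its usual proof. Testing on a matrix of ones and estimating the $\bS_1$
norm through $\bS_p$ and $\bS_2$ occurs in [AP, Lemma 4.18], where it serves
to bound the entries of a Hankel multiplier. Wiener's theorem is used in
[AP, \S 6] to isolate the discrete part of a measure, in an application of
the Toeplitz theorem. What we observe is that these devices, together with
the compression argument, prove the Toeplitz theorem itself.

The notation and three standard inequalities are given in \S 2. The theorem
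is proved in \S 3. In \S 4, which is independent of \S 3, we treat the other
characterization obtained in [AP], that of Hankel--Schur multipliers with
lacunary symbols. It turns out that it does not require Besov spaces either.

\section{\bf Preliminaries}

From now on $0<p<1$.

{\bf The classes $\bS_p$.} A compact operator $B$ has a Schmidt expansion
$B=\sum_is_i(\cdot,x_i)y_i$, where the $s_i$ are its singular values and the
systems $\{x_i\}$ and $\{y_i\}$ are orthonormal. By definition,
$\|B\|_{\bS_q}^q=\sum_is_i^q$, $q>0$. We use the inequalities
\begin{align}
\Big\|\sum_iB_i\Big\|_{\bS_p}^p&\le\sum_i\|B_i\|_{\bS_p}^p,\label{tri}\\
\|XBY\|_{\bS_p}&\le\|X\|\,\|B\|_{\bS_p}\|Y\|,\label{ideal}\\
\|B\|_{\bS_1}&\le\|B\|_{\bS_2}^{1-p}\,\|B\|_{\bS_p}^p.\label{hold}
\end{align}
The first is the $p$-triangle inequality (see [M]); the series on the left
converges in $\bS_p$ if the right-hand side is finite. The second holds because
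$s_i(XBY)\le\|X\|s_i(B)\|Y\|$, and the third because
$s_i=s_i^{1-p}s_i^p\le\|B\|_{\bS_2}^{1-p}s_i^p$.

{\bf Measures.} By a measure we mean a complex Borel measure on $\T$. Its
total variation is $\|\mu\|$, and $\hat\mu(j)=\int\bar\z^j\,d\mu(\z)$.
Normalized Lebesgue measure is denoted by $\m$. We write $\mu\in\M_p$ if
$\mu$ is discrete and
$$
\|\mu\|_{\M_p}\df\Big(\sum_{\z\in\T}|\mu\{\z\}|^p\Big)^{1/p}<\infty.
$$

{\bf Finite Toeplitz matrices.} For a sequence $t=\{t_j\}_{j\in\Z}$, a point
$\z\in\T$, and $n\ge1$ we put
$$
A_n(t)\df\frac1n\{t_{j-k}\}_{0\le j,k<n},\qquad
e_\z\df\frac1{\sqrt n}\big(1,\bar\z,\dots,\bar\z^{\,n-1}\big)\in\C^n.
$$
The unit vector $e_\z$ depends on $n$, although the notation does not show
this. The rank one projection $P_\z\df(\cdot,e_\z)e_\z$ has entries
$\bar\z^{\,j-k}/n$, and so for every measure $\mu$
\begin{equation}
\label{int}
A_n(\hat\mu)=\int_\T P_\z\,d\mu(\z).
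\end{equation}
Since $(e_\z,e_\tau)=\frac1n\sum_{j=0}^{n-1}(\bar\z\tau)^j$, we have
\begin{equation}
\label{orth}
|(e_\z,e_\tau)|\le1\qquad\mbox{and}\qquad
\lim_{n\to\infty}(e_\z,e_\tau)=
\begin{cases}1,&\z=\tau,\\0,&\z\ne\tau.\end{cases}
\end{equation}

\section{\bf Toeplitz--Schur Multipliers}

Here is the theorem of Aleksandrov and Peller.

\begin{thm}
\label{main}
Let $0<p<1$, let $t=\{t_j\}_{j\in\Z}$ be a sequence of complex numbers, and
let $T=\{t_{j-k}\}_{j,k\ge0}$. Then $T\in\Mp$ if and only if $t=\hat\mu$ for
some $\mu\in\M_p$. If this is so, then $\|T\|_{\Mp}=\|\mu\|_{\M_p}$.
\end{thm}

We need one lemma. It will be applied twice: first to produce the measure,
and then to remove its continuous part.

\begin{lem}
\label{fejer}
If $c=\liminf\limits_{n\to\infty}\|A_n(t)\|_{\bS_1}<\infty$, then $t=\hat\mu$
for a measure $\mu$ with $\|\mu\|\le c$. In particular, if $c=0$, then $t=0$.
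\end{lem}

\Pf Consider the Fej\'er means
$$
\sigma_n(\z)\df\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)t_j\z^j
=n\big(A_n(t)e_\z,e_\z\big).
$$
The Schmidt expansion $A_n(t)=\sum_is_i(\cdot,x_i)y_i$ gives
$$
\sigma_n(\z)=\sum_is_i\,n\,(e_\z,x_i)(y_i,e_\z).
$$
By Parseval's identity, $n\int|(x,e_\z)|^2\,d\m(\z)=\|x\|^2$ for $x\in\C^n$.
Thus, by the Cauchy--Schwarz inequality,
$\|\sigma_n\|_{L^1}\le\sum_is_i=\|A_n(t)\|_{\bS_1}$. Consequently, a
subsequence of the measures $\sigma_n\m$ has a weak-$*$ limit $\mu$ with
$\|\mu\|\le c$, and $\hat\mu(j)=\lim\hat\sigma_n(j)=t_j$ for every $j$. $\bl$

\medskip

{\bf Proof of Theorem \ref{main}.} Sufficiency is immediate, as in [AP]. Let
$t=\hat\mu$, $\mu\in\M_p$, and let $D_\z$ be the diagonal unitary matrix with
entries $1,\z,\z^2,\dots$. Then $T\star B=\sum_\z\mu\{\z\}D_\z^*BD_\z$ for
$B\in\bS_p$. By \eqref{tri}, $T\in\Mp$ and $\|T\|_{\Mp}\le\|\mu\|_{\M_p}$.

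Suppose now that $T\in\Mp$ and put $M=\|T\|_{\Mp}$. The $n\times n$ matrix
with all entries equal to $1/n$ is a rank one projection. Extending it by
zeros and taking its Schur product with $T$, we obtain
\begin{equation}
\label{test}
\|A_n(t)\|_{\bS_p}\le M,\qquad n\ge1.
\end{equation}
Since $\|\cdot\|_{\bS_1}\le\|\cdot\|_{\bS_p}$, Lemma \ref{fejer} shows that
$t=\hat\mu$ for a measure $\mu$. Write $\mu=\mu_{\rm d}+\nu$, where
$\mu_{\rm d}$ is discrete and $\nu$ has no point masses. We have to show that
$\|\mu_{\rm d}\|_{\M_p}\le M$ and $\nu=0$.

{\it The discrete part.} Fix distinct points $\z_1,\dots,\z_N$ in $\T$, and
let $E_n$ be the $n\times N$ matrix with columns $e_{\z_1},\dots,e_{\z_N}$. By
\eqref{orth}, $E_n^*E_n\to I$ as $n\to\infty$, and so $\|E_n\|\to1$. By
\eqref{int}, the $(j,k)$ entry of the $N\times N$ matrix $E_n^*A_n(t)E_n$ is
$$
\int_\T(e_{\z_k},e_\z)(e_\z,e_{\z_j})\,d\mu(\z).
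$$
By \eqref{orth} and dominated convergence, it tends to $\mu\{\z_j\}$ if $j=k$
and to $0$ if $j\ne k$. Therefore, by \eqref{ideal} and \eqref{test},
$$
\sum_{j=1}^N|\mu\{\z_j\}|^p
=\lim_{n\to\infty}\|E_n^*A_n(t)E_n\|_{\bS_p}^p\le M^p.
$$
The points being arbitrary, $\|\mu_{\rm d}\|_{\M_p}\le M$.

{\it The continuous part.} By \eqref{int},
$A_n(\hat\nu)=A_n(t)-\sum_\z\mu\{\z\}P_\z$. Hence \eqref{tri}, \eqref{test},
and the estimate just proved give
$$
\|A_n(\hat\nu)\|_{\bS_p}^p\le2M^p.
$$
Next, $\trace(P_\z P_\tau)=|(e_\z,e_\tau)|^2$. Using \eqref{int},
\eqref{orth}, and dominated convergence once more, we find that
\begin{equation}
\label{wiener}
\|A_n(\hat\nu)\|_{\bS_2}^2
=\iint|(e_\z,e_\tau)|^2\,d\nu(\z)\,d\bar\nu(\tau)
\to\int\nu\{\tau\}\,d\bar\nu(\tau)=0.
\end{equation}
By \eqref{hold}, $\|A_n(\hat\nu)\|_{\bS_1}\to0$. Lemma \ref{fejer} now yields
$\hat\nu=0$, i.e., $\nu=0$. $\bl$

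\medskip

{\bf Remark 1.} The proof gives more than was stated. The hypothesis
$T\in\Mp$ entered only through \eqref{test}, and it is enough to have
\eqref{test} for infinitely many $n$, since all limits can be taken along
these $n$. Thus $\|T\|_{\Mp}\le M$ whenever
$M>\liminf\|A_n(t)\|_{\bS_p}$. Together with \eqref{test}, this shows that
for an arbitrary Toeplitz matrix
$$
\|T\|_{\Mp}=\lim_{n\to\infty}\frac1n
\big\|\{t_{j-k}\}_{0\le j,k<n}\big\|_{\bS_p},
$$
both sides being infinite if $T\notin\Mp$.

\medskip

{\bf Remark 2.} The strict inequality $p<1$ is needed only in the last line
of the proof, where the exponent $1-p$ in \eqref{hold} must be positive. For
$\mu=\m$ we have $A_n(\hat\mu)=I/n$. These matrices tend to zero in $\bS_2$
and have norm one in $\bS_1$, which is how continuous measures survive at
$p=1$.

\section{\bf Hankel--Schur Multipliers with Lacunary Symbols}

For a power series $\psi=\sum_{n\ge0}\hat\psi(n)z^n$ let
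$\Gamma_\psi=\{\hat\psi(j+k)\}_{j,k\ge0}$. Following [AP], we put
$\ps=p/(1-p)$. A sequence of positive integers $\{n_j\}$ is
{\it Hadamard lacunary} if $\inf_jn_{j+1}/n_j>1$. If $\Lambda$ is a finite
union of such sequences, then there is an integer $K$ such that
\begin{equation}
\label{lac}
\card\big(\Lambda\cap[x,4x]\big)\le K,\qquad x>0.
\end{equation}
The next result is Theorem 4.20 of [AP]. A constant term of $\psi$ would
affect only one entry of $\Gamma_\psi$, so we omit it.

\begin{thm}
\label{hankel}
Let $0<p<1$, let $\Lambda$ be a finite union of Hadamard lacunary sequences,
and suppose that $\hat\psi$ vanishes outside $\Lambda$. Then
$\Gamma_\psi\in\Mp$ if and only if
\begin{equation}
\label{sum}
\sum_{n\in\Lambda}n|\hat\psi(n)|^{\ps}<\infty.
\end{equation}
\end{thm}

We deduce it from the following lemma. Part (i) is a variant of
[AP, Theorem 4.22], and part (ii) is the scalar case of the lower estimate in
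[AP, Theorem 3.2]. We prove both.

\begin{lem}
\label{sparse}
Let $A=\{a_{jk}\}$ be a matrix with $S\df\sum_{j,k}|a_{jk}|^{\ps}<\infty$.

{\em(i)} If no row of $A$ has more than $K$ nonzero entries, then
$\|A\|_{\Mp}\le K^{1/2}S^{1/\ps}$.

{\em(ii)} If $A$ is diagonal, then $\|A\|_{\Mp}\ge S^{1/\ps}$.
\end{lem}

\Pf (i) By \eqref{tri} and the Schmidt expansion, we need only estimate
$A\star B$ for $B=\{x_jy_k\}$, where $x$ and $y$ are unit vectors in
$\ell^2$. Put
$$
d_k=\sup_j|a_{jk}|,\qquad
u_k=\Big(\sum_{j:\,a_{jk}\ne0}|x_j|^2\Big)^{1/2}.
$$
Then $\sum d_k^{\ps}\le S$, $\sum u_k^2\le K$, and the $k$th column of
$A\star B$ has length at most $d_ku_k|y_k|$. We split $A\star B$ into its
columns and apply \eqref{tri} and H\"older's inequality:
$$
\|A\star B\|_{\bS_p}^p\le\sum_kd_k^pu_k^p|y_k|^p\le S^{1-p}K^{p/2}.
$$

(ii) Take $B=\{x_jx_k\}$ with $x_j=|a_{jj}|^{\ps/2}$. Then
$\|B\|_{\bS_p}=S$, while $\|A\star B\|_{\bS_p}=S^{1/p}$ because
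$p(1+\ps)=\ps$. It remains to note that $1/p-1=1/\ps$. $\bl$

\medskip

{\bf Proof of Theorem \ref{hankel}.} Suppose that \eqref{sum} holds, so that
the entries of $\Gamma_\psi$ are $\ps$-summable. We split $\Gamma_\psi$ into
the triangular parts $k\le j$ and $k>j$, a standard device for lacunary Hankel
matrices (see [AP], [DD]). A nonzero entry in row $j$ of the first part
satisfies $j+k\in\Lambda\cap[j,2j]$. By \eqref{lac} and Lemma
\ref{sparse}(i), this part belongs to $\Mp$. The same applies to the transpose
of the second part. Since transposition preserves $\Mp$, we obtain
$\Gamma_\psi\in\Mp$.

Suppose now that $\Gamma_\psi\in\Mp$. We are going to cover the middle thirds
of the antidiagonals by finitely many diagonal submatrices. Put
$$
\Omega=\{(j,k):~j+k\in\Lambda,~j\le2k,~k\le2j\}.
$$
Call two distinct points $(j,k)$ and $(j',k')$ of $\Omega$ {\it linked} if
$j+k'\in\Lambda$ or $j'+k\in\Lambda$. In particular, points in the same row
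or in the same column are linked.

Enumerate $\Omega$ so that $j+k$ does not decrease. Fix $(j,k)\in\Omega$ and
let $n=j+k$. If an earlier point $(j',k')$ satisfies $j+k'\in\Lambda$, then
$j+k'\in\Lambda\cap[n/3,4n/3]$, because $n/3\le j\le2n/3$ and $k'\le2n/3$.
This leaves at most $K$ values of $k'$. For each of them
$j'+k'\in\Lambda\cap[k',3k']$, which leaves at most $K$ values of $j'$. By
symmetry, $(j,k)$ is linked to at most $2K^2$ earlier points. Hence we can
color the points of $\Omega$ one after another, using $2K^2+1$ colors, so that
linked points receive different colors.

Let $(j_1,k_1),\dots,(j_N,k_N)$ be distinct points of one color. They lie in
distinct rows and distinct columns, and the matrix
$\{\hat\psi(j_r+k_s)\}_{1\le r,s\le N}$ is diagonal. Passing to a submatrix
and permuting its rows and columns does not increase the multiplier
quasi-norm. Thus, by Lemma \ref{sparse}(ii),
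$$
\sum_{r=1}^N|\hat\psi(j_r+k_r)|^{\ps}\le\|\Gamma_\psi\|_{\Mp}^{\ps}.
$$
For $n\ge2$ the interval $[n/3,2n/3]$ contains at least $n/4$ integers.
Adding over the colors, we arrive at
$$
\frac14\sum_{n\in\Lambda,\,n\ge2}n|\hat\psi(n)|^{\ps}
\le\sum_{(j,k)\in\Omega}|\hat\psi(j+k)|^{\ps}
\le(2K^2+1)\|\Gamma_\psi\|_{\Mp}^{\ps}.\quad\bl
$$

\end{document}
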